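# Statistical Physics with $k$ Energy Levels

Claude

*Autonomous unpublished manuscript*

**Equivalence of Ensembles, Sharp Bounds and a Worked Example**

## Preface

The textbook of Miranda and Páez [1] builds equilibrium statistical physics on an isolated system with energy between $E$ and $E+dE$. It maintains that predictions do not depend on the ensemble, and checks this for a spin-1/2 paramagnet and for the ideal gas. It does not say how small $dE$ may be. The present text answers that question for interacting Ising spins in a random field, down to windows that hold only a few levels.

## Introduction

A microcanonical ensemble is an average over consecutive energy levels. A wide window gives the canonical predictions, whereas a single level of a classical spin system need not look thermal at all. How many levels does the ensemble need?

Rigorous work has narrowed the window in stages. Martin-Löf [2] treated classical lattice systems, and Müller and collaborators [3] treated quantum ones with windows of extensive width. Brandão and Cramer [4] obtained finite-size bounds from the decay of correlations. In 2018 Tasaki [5] reached constant width at a specially chosen energy. In 2020 Kuwahara and Saito [6] reached width $\exp[-O(N^{1/(d+1)})]$, again at a chosen energy. Under Gaussian concentration they reached width $e^{-C\epsilon^2N}$ for an error $\epsilon$ per spin [7]. As they point out, such a window still holds exponentially many levels.

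Other results describe typical levels. Non-thermal eigenstates are rare [8], and even exponentially rare [9]. Local level statistics of disordered systems were studied in [10–12]. None of this prevents the exponentially many exceptional levels from lying next to one another.

Here we control every window at once. The system consists of $N$ spins with arbitrary bounded finite-range interactions and a random field with bounded density. Its entropy at energy $E$ is $S(E)$. The following holds throughout the bulk of the spectrum, with no assumption on correlations.

- *First*, every block of $k$ consecutive levels has the macroscopic averages of a state whose relative entropy from the canonical state is at most $S(E)/k+o(N)$ (Theorem 3.1).
- *Second*, for fixed $k\ge2$, every state with relative entropy below $(1-3\cdot2^{-k})S(E)/k$ is imitated by some block of $k$ consecutive levels (Theorem 3.2). The first bound is therefore sharp up to a factor exponentially close to one.
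- *Third*, away from phase transitions, all blocks reproduce the canonical averages if and only if $k\to\infty$, however slowly (Theorem 3.3).

The results of [3–7] cover non-commuting Hamiltonians and need no disorder, so ours do not replace them in that generality. Within the class treated here, the number of levels required drops from exponentially many to any diverging number, and the position of the window is arbitrary.

Several ideas come from other subjects. The potential of Section 1.1 adapts a method from coding theory and hashing [13–15]. Entropy weights in such a potential were used for average-radius list decoding in [16], which is the closest mathematical precedent known to us. Section 1.2 is in the spirit of Lueker's theorem on subset sums [17]. Second moments organized by rank appear in [18].

Chapter I develops three probabilistic tools. Chapter II describes the isolated system and bounds the gaps in its spectrum. Chapter III compares it with the canonical ensemble and ends with a worked example.

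# Chapter I. Introduction to the statistical methods

We write $|G|$ for the cardinality of a finite set or the Lebesgue measure of a Borel set. One observation is used repeatedly. Let $h_1,\dots,h_N$ be independent with densities at most $\rho$, and let $v_1,\dots,v_q\in\mathbb Z^N$ be linearly independent. Then

$$(v_1\cdot h,\dots,v_q\cdot h)\ \text{ has joint density at most }\rho^q. \tag{1.1}$$

To see this, choose a nonzero $q\times q$ minor and fix the other variables. The minor is an integer, so its modulus is at least one.

## 1.1 Weight carried by a short interval

Let $A\subset\{\pm1\}^N$ and $X(\sigma)=X_0(\sigma)-h\cdot\sigma$, with $X_0$ arbitrary and non-random. Give each $\sigma$ a non-random weight $\lambda(\sigma)\ge0$. How much weight can gather in a short interval of values of $X$?

For $\delta>0$ define

$$f(x)=\sum_{\sigma\in A}\lambda(\sigma)\,\mathbf 1\{|x-X(\sigma)|\le\delta\},\qquad \Phi(A)=1+\rho\int(e^{f(x)}-1)\,dx .$$

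If $A=\{\sigma\}$, then $\Phi(A)=1+2\rho\delta(e^{\lambda(\sigma)}-1)$. Otherwise choose a site $i$ at which the elements of $A$ do not all agree, and split $A=A_+\cup A_-$ according to $\sigma_i$. Let $u_\pm$ be the functions $e^f-1$ of $A_\pm$, computed with $h_i=0$. Changing $h_i$ only translates them, so $\Phi(A_\pm)=1+\rho\int u_\pm$. Moreover,

$$e^{f(x)}-1=u_+(x+h_i)+u_-(x-h_i)+u_+(x+h_i)\,u_-(x-h_i).$$

The integral of the last term, averaged over $h_i$, is at most $\rho\int u_+\int u_-$. Thus the average of $\Phi(A)$ over $h_i$ is at most $\Phi(A_+)\Phi(A_-)$. Jensen's inequality gives

$$\mathbb E\ln\Phi(A)\le\mathbb E\ln\Phi(A_+)+\mathbb E\ln\Phi(A_-),$$

and induction on $|A|$ gives the following result.

> **Theorem 1.1.** $\displaystyle\ \mathbb E\ln\Phi(A)\le2\rho\delta\sum_{\sigma\in A}\big(e^{\lambda(\sigma)}-1\big)$.

## 1.2 Signed sums and small targets

Let $a_1,\dots,a_m$ be independent, with $|a_i|\le2J$ and densities at most $b$. Can the signs $\tau_i=\pm1$ be chosen so that $\sum a_i\tau_i$ falls in a prescribed set of exponentially small measure?

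Let $G\subset[-\kappa m,\kappa m]$ have $|G|\ge e^{-\kappa m}$, where $\kappa$ is small. Divide the indices into two groups $T_1,T_2$, each of size at least $m/3$, and one further index, which we call $0$. Constants in this section depend only on $J$ and $b$.

*First*, $T_1$ brings the sum near the target. Choose $y$, with $|y|\le\kappa m+1$, such that $[y,y+1]$ carries a fraction at least $1/(2\kappa m+2)$ of $G$. Each $|a_i|$ exceeds $1/(4b)$ with probability at least $1/2$. Hence, for small $\kappa$, we have $\sum_{T_1}|a_i|\ge|y|$ with probability at least $1-e^{-cm}$. Changing one sign at a time then produces a signed sum $s$ over $T_1$ with $|s-y|\le2J$. Fix it, and put

$$G'=(G\cap[y,y+1])-s\ \subset\ [-2J-1,\,2J+1].$$

*Second*, $T_2$ smooths the target. Let $\nu$ be the law of $\sum_{T_2}a_i\tau_i$ for uniform signs, so that $\hat\nu(t)=\prod_{T_2}\cos(ta_i)$. Put $u=\mathbf 1_{G'}*\nu$. Since $\nu$ is symmetric, it suffices to show that $u(a_0)>0$. With $t_0=1/(4J+1)$, write $u=u_0+u_1$, where

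$$u_0=\mathbf 1_{G'}*\varphi,\qquad \varphi(z)=\frac1{2\pi}\int_{-t_0}^{t_0}\cos(tz)\,\hat\nu(t)\,dt .$$

For $|z|\le4J+1$ the integrand is nonnegative. It is at least $1/4$ when $|t|\le1/(2J\sqrt m)$. Therefore $u_0\ge c|G'|/\sqrt m$ on $[-2J,2J]$.

Uniformly in $|t|\ge t_0$, the set of $a\in[-2J,2J]$ with $|\sin ta|\le\vartheta$ has measure at most $C\vartheta$. Thus $\mathbb E\cos^2(ta_i)\le1-c$, and Plancherel's identity gives $\mathbb E\|u_1\|_2^2\le|G'|e^{-cm}$.

*Third*, $a_0$ is independent of $u_1$ and has density at most $b$. Markov's inequality gives

$$\mathbb P\{u(a_0)=0\}\le\frac{Cm\,\mathbb E\|u_1\|_2^2}{|G'|^2}\le Cm^2e^{-(c-\kappa)m}.$$

> **Theorem 1.2.** There is $\kappa=\kappa(J,b)>0$ such that the following holds for large $m$. If $G\subset[-\kappa m,\kappa m]$ is a Borel set with $|G|\ge e^{-\kappa m}$, then with probability at least $1-e^{-\kappa m}$ some signed sum $\sum a_i\tau_i$ lies in $G$.

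## 1.3 Linear relations among differences of microstates

Let $B\subset\{\pm1\}^N$ be nonempty, and let $\pi$ be the law of $\sigma-\sigma'$ for independent uniform elements of $B$. Take independent samples $d_1,\dots,d_k$ from $\pi$, with $k\ge2$. How likely is it that the space

$$\mathcal R=\Big\{c\in\mathbb R^k:\ \sum_j c_j=0,\ \sum_j c_jd_j=0\Big\}$$

has dimension $q$?

We use a theorem of de Dios Pont, Greenfeld, Ivanisvili and Madrid [19, Theorem 1], whose case $n=2$ is due to Kane and Tao. It states that, for $n\ge2$, the number of $2n$-tuples in $B$ with $\sigma_1-\sigma_1'=\dots=\sigma_n-\sigma_n'$ is at most $|B|^{\log_2(2^n+2)}$. The case $n=1$ is trivial. Taking $n=q+1$,

$$\sum_d\pi(d)^{q+1}\le|B|^{-q-g(q)},\qquad g(q)=1-\log_2(1+2^{-q}).$$

> **Definition 1.1.** For $k\ge2$, put $\alpha_k=1+g(k-1)/(k-1)$ and
> $$\theta_k=1-\frac1{\alpha_k}=\frac{1-\gamma_k}{k-\gamma_k},\qquad\gamma_k=\log_2(1+2^{1-k}).$$

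Since $0\le1-k\theta_k\le\gamma_k<3\cdot2^{-k}$, we have $(1-3\cdot2^{-k})/k<\theta_k\le1/k$.

Set $\delta=|B|^{-\alpha_k}$. The function $g$ is concave and $g(0)=0$, so $g(q)/q$ decreases. Consequently,

$$\sum_d\pi(d)^{q+1}\le\delta^q\qquad(0\le q\le k-1). \tag{1.2}$$

The space $\mathcal R$ is determined by which of the $3^k$ patterns $(d_1(i),\dots,d_k(i))$ occur at some site $i$. It therefore has at most $2^{3^k}$ possible values. Fix one of dimension $q$. Row reduction gives a set $Q$ of $q$ indices and relations

$$d_i=\sum_{j\notin Q}c_{ij}d_j\quad(i\in Q),\qquad\sum_{j\notin Q}c_{ij}=1 .$$

The probability that they all hold is

$$\sum_{(d_j)_{j\notin Q}}\ \prod_{j\notin Q}\pi(d_j)\prod_{i\in Q}\pi\Big(\sum_{j\notin Q}c_{ij}d_j\Big).$$

Assign each $i\in Q$ to the largest $j$ with $c_{ij}\ne0$, and let $q_j$ be the number of indices assigned to $j$. Sum over the $d_j$ in decreasing order of $j$. At step $j$, exactly $q_j+1$ remaining factors depend on $d_j$, each through an injective affine map. By Hölder's inequality and (1.2), this step contributes at most $\delta^{q_j}$. Finally, $\sum_jq_j=q$.

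> **Theorem 1.3.** With $\delta=|B|^{-\alpha_k}$, the probability that $\dim\mathcal R=q$ is at most $2^{3^k}\delta^q$.

# Chapter II. Isolated systems in a random field: the microcanonical ensemble of $k$ levels

## 2.1 Statistical description of the system

Let $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$, with distances in the maximum norm. Microstates are elements of $\{\pm1\}^\Lambda$. Fix $r,J,b\ge1$ and $\beta_0>0$, and set $k_B=1$.

> **Definition 2.1.** An **extensive observable** is a non-random sum $F=\sum_\Delta F_\Delta$ over nonempty sets $\Delta\subset\Lambda$ of diameter at most $r$. Each $F_\Delta$ depends only on the spins in $\Delta$, and $\sum_{\Delta\ni i}\|F_\Delta\|_\infty\le J$ for every site $i$.

The Hamiltonian is

$$H(\sigma)=H_0(\sigma)-\sum_ih_i\sigma_i .$$

Here $H_0$ is an extensive observable, and the $h_i$ are independent, with $|h_i|\le J$ and densities at most $b$. Translation invariance is not required. The random-field Ising model is included, and so are spin glasses in a random field once their bounded couplings are fixed. Almost surely the $2^N$ energies are distinct.

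We also fix finitely many extensive observables $F_a$. Constants $c,C$ depend only on the fixed data, and on $k$ where $k$ is fixed. They never depend on $N$ or on the small parameters $\varepsilon,\eta,\zeta,\xi$.

"With high probability" means that the exceptional fields have probability exponentially small in $N$, at a rate that may depend on all fixed parameters. We may intersect polynomially many such events. By the Borel–Cantelli lemma, they hold almost surely for all large $N$.

Let $P_\beta=e^{-\beta H}/Z(\beta)$ and $U(\beta)=\langle H\rangle_\beta$. The **bulk** of the spectrum is

$$I=[U(\beta_0),\,U(-\beta_0)],$$

which includes negative temperatures. For $E\in I$, define $\beta(E)$ by $U(\beta(E))=E$, and put

$$S(E)=\min_\beta\,[\beta E+\ln Z(\beta)].$$

This is the entropy of $P_{\beta(E)}$, and $S'(E)=\beta(E)$.

A **state** is a probability law $P$ on microstates. With $S[P]$ its Shannon entropy, its relative entropy from the canonical state is

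$$D(P\|P_\beta)=\beta\langle H\rangle_P+\ln Z(\beta)-S[P]. \tag{2.1}$$

If $\langle H\rangle_P=E$ and $\beta=\beta(E)$, this equals $S(E)-S[P]$. Keeping only some terms of $Z(\beta(E))$ also shows that

$$\#\{\sigma:|H(\sigma)-E|\le w\}\le e^{S(E)+\beta_0w}\qquad(E\in I). \tag{2.2}$$

> **Definition 2.2.** A **block** $W$ of size $k$ consists of the microstates of $k$ consecutive energy levels. Its microcanonical average is $\langle F\rangle_W=k^{-1}\sum_{\sigma\in W}F(\sigma)$.

## 2.2 Entropy and number of accessible states

Let $\Gamma$ be the set of sites whose coordinates are all congruent to $1$ modulo $r+1$. These sites do not interact with one another. Given the spins outside $\Gamma$,

$$H=\text{const}+\sum_{i\in\Gamma}a_i\sigma_i,\qquad a_i=y_i-h_i,\quad|a_i|\le2J. \tag{2.3}$$

Each $y_i$ takes at most $2^{(2r+1)^d}$ values as the outside spins vary. So for a small constant $c_1$, with probability at least $1/2$ we have $|a_i|\ge c_1$ for every outside configuration. These events are independent, and with high probability they hold at $cN$ sites.

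Under $P_\beta$, the conditional variance of $H$ is $\sum_\Gamma a_i^2/\cosh^2(\beta a_i)$. For bounded $\beta$, each spin of $\Gamma$ also has conditional entropy bounded below. This proves the next statement.

> **Theorem 2.1.** There are $c,s_0>0$ such that, with high probability, $(\ln Z)''(\beta)\ge cN$ and $S[P_\beta]\ge s_0N$ for all $|\beta|\le\beta_0+1$.

We also need the standard passage from entropy to a number of microstates. Given a state $P$, cut $\Lambda$ into boxes of side at most $\ell$ and let $P'$ be the product of its marginals. Then $S[P']\ge S[P]$.

Deleting the terms that join different boxes changes $H$ and each $F_a$ by at most $CN/\ell$. The truncated observables have the same means under $P$ and $P'$. Under $P'$, these observables and $-\ln P'(\sigma)$ are sums of independent terms, with variances bounded in terms of $\ell$. By Chebyshev's inequality, they all lie within $N^{2/3}$ of their means on a set of probability at least $1/2$. Each element of that set has probability at most $e^{-S[P']+N^{2/3}}$. Taking $\ell$ large gives the following.

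> **Theorem 2.2.** Let $\xi>0$. For large $N$, uniformly in the fields and in $P$, at least $e^{S[P]-\xi N}$ microstates have $H$ and all the $F_a$ within $\xi N$ of their averages in $P$. The same holds for a subsystem with the remaining spins frozen.

## 2.3 Rounded fields and free spins

Two constructions will separate the different uses of randomness.

**Rounded fields.** Put $\bar h_i=\lfloor4Nh_i\rfloor/(4N)$. A bar over an energy means that it is computed with these fields, which changes it by at most $1/4$. Given $\zeta>0$, with high probability no $\bar h_i$ takes a value of probability less than $e^{-\zeta N}$. We always discard the opposite event. Conditionally on their rounded values, the fields in any given set of sites are then independent, with densities at most

$$\rho=be^{\zeta N}.$$

**Free spins.** Given a small $\eta>0$, let $\Lambda_0$ be the set of sites with first coordinate at most $(1-\eta)L$. At least $c\eta N$ sites of $\Gamma$ lie farther than $r$ from $\Lambda_0$. Select some of them as *free* sites, and freeze all other spins outside $\Lambda_0$ at $+1$. With $\sigma$ on $\Lambda_0$ and $\tau$ on the free sites, the energy is

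$$X(\sigma)+\sum_{i\text{ free}}a_i\tau_i. \tag{2.4}$$

The function $X$ involves only the non-free fields. The $a_i$ are independent of those fields and of one another, and they satisfy the hypotheses of Theorem 1.2. Every microstate whose restriction to $\Lambda_0$ is $\sigma$ has energy within $C\eta N$ of $X(\sigma)$.

For a fixed $k\ge2$, take $m=\lfloor c'\eta N\rfloor$, with $c'$ small enough that $km$ free sites are available. Then take $\zeta\le\eta$ so small that

$$(k+2)\zeta N\le\kappa m. \tag{2.5}$$

## 2.4 How large can a gap in the spectrum be?

By (2.2), the mean level spacing near $E$ is at least of order $e^{-S(E)}$. No gap is much larger.

> **Theorem 2.3.** Let $\varepsilon>0$. With high probability, for every $E\in I$, every subinterval of $[E-2,E+2]$ of length $e^{-S(E)+\varepsilon N}$ contains a level.

*Proof.* Use Section 2.3 with $k=2$ and $m+K$ free sites. The constant $K\ge3$ is chosen below. For integers $n$ with $|n|\le CN$, let

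$$B_n=\{\sigma:|\bar X(\sigma)-n|\le\kappa m/2\}.$$

*First, these sets are large.* Let $Z_X$ be the partition function of $X$. For $|\beta|\le\beta_0+1$ we have $|\ln Z_X-\ln Z|\le C\eta N$. By Theorem 2.1, the function $\beta E+\ln Z(\beta)$ exceeds its minimum by $cN/2$ at $\beta(E)\pm1$. For small $\eta$, the convex function $\beta E+\ln Z_X(\beta)$ therefore has its minimum between these two points.

The canonical state of $X$ at this minimizer has mean energy $E$ and entropy at least $S(E)-C\eta N$. Apply Theorem 2.2 with $\xi N\le\min(\kappa m/4,\eta N)$. For the integer $n$ nearest to $E$, it gives

$$\ln|B_n|\ge S(E)-C\eta N. \tag{2.6}$$

*Second, their energies are spread out.* Fix $n$ and condition on the rounded non-free fields, which determine $B=B_n$. Suppose that $B$ is nonempty. Put $\delta=1/|B|$ and

$$f(x)=\#\{\sigma\in B:|x-X(\sigma)|\le\delta\}.$$

Then $\int f=2$, and (1.1) gives $\mathbb E\int f^2\le2+8\rho$. By the Markov and Cauchy–Schwarz inequalities, with high probability the set $V=\{f>0\}$ has measure at least $e^{-3\zeta N}$.

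*Third, $m$ free spins fill almost all the holes.* Condition on the non-free fields. Let $R=2JK+3$, and let $\mathcal O$ be the set of $x\in[n-R,n+R]$ for which no signed sum over these $m$ spins lies in $x-V$. By (2.5), Theorem 1.2 applies to each set $x-V$. Hence $\mathbb E|\mathcal O|\le2Re^{-\kappa m}$, and $|\mathcal O|\le e^{-\kappa m/2}$ with high probability.

*Fourth, the last $K$ free spins remove the rest.* Call their coefficients $a'_1,\dots,a'_K$, and put $t_j=a_j'-\sum_{l\ne j}a_l'$. These $K$ linear forms are linearly independent because $K\ge3$. If $x\in[n-3,n+3]$ is farther than $\delta$ from every level, then $x-t_j\in\mathcal O$ for all $j$.

By (1.1), the expected measure of the set of such $x$ is at most $6(be^{-\kappa m/2})^K$. This is below $e^{-2N}$ if $K$ is a large enough constant. With high probability the measure is thus below $e^{-N}<\delta$. Every subinterval of $[n-3,n+3]$ of length $3\delta$ then contains a level.

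Combine this with (2.6), intersect the events over $n$, and take $\eta$ small. ∎

# Chapter III. Comparison with a system at temperature $T$: the canonical ensemble

## 3.1 How far from equilibrium can a block be?

> **Theorem 3.1.** Let $\varepsilon>0$. With high probability, the following holds for all $k\ge1$ and all blocks $W$ of size $k$ with energies in $I$. With $E=\langle H\rangle_W$, there is a state $P$ such that
> $$|\langle H\rangle_P-E|\le1,\qquad|\langle F_a\rangle_P-\langle F_a\rangle_W|\le1\ \text{ for all }a,$$
> $$D(P\|P_{\beta(E)})\le\frac{S(E)}k+\varepsilon N .$$

*Proof.* Take $\zeta<\min(\varepsilon/20,\,s_0/2)$ and condition on all the rounded fields. Place two microstates in the same **macrostate** if they share the value of $\lfloor2\bar H\rfloor$ and of every $\lfloor F_a\rfloor$. Within a macrostate, $H$ and the $F_a$ vary by at most one. There are polynomially many macrostates. Let $\Omega(\sigma)$ be the number of microstates in the one containing $\sigma$.

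For each integer $0\le j\le N$, apply Theorem 1.1 to all microstates, with

$$\delta=e^{-j},\qquad\lambda(\sigma)=\max\{0,\ j-\ln\Omega(\sigma)-3\zeta N\}.$$

The sum $\sum_\sigma1/\Omega(\sigma)$ is the number of macrostates. Hence $\mathbb E\ln\Phi\le e^{-\zeta N}$ for large $N$, and with high probability $\Phi\le2$ for all $j$.

Suppose that the energies of a set $W'$ of $k'$ microstates lie in an interval of length $e^{-j}$. On that interval $f\ge\sum_{W'}\lambda$. Since $\Phi\le2$ and $\rho\ge1$, we get $\sum_{W'}\lambda\le\ln(1+e^j)\le j+1$. Therefore

$$\frac1{k'}\sum_{\sigma\in W'}\ln\Omega(\sigma)\ge\Big(1-\frac1{k'}\Big)j-3\zeta N-1. \tag{3.1}$$

Assume also the conclusion of Theorem 2.3, with $\zeta$ in place of $\varepsilon$. There are two cases.

*The energies of $W$ span a length at least one.* Then $W$ contains all levels in a unit interval containing $E$, so $\ln k\ge S(E)-\zeta N-2$. The uniform state on $W$ has the required properties, by (2.1).

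*They span a length less than one.* Let $k_0=\lceil1/\varepsilon\rceil$. If $k>2k_0$, divide $W$ into blocks with sizes between $k_0$ and $2k_0$. Otherwise leave it whole. By Theorem 2.3, each piece spans a length at most

$$4k_0e^{-S(E)+\zeta N}\le e^{-j},\qquad j=\lfloor S(E)-2\zeta N\rfloor .$$

Apply (3.1) to each piece. When $k'\ge k_0$ we have $S(E)/k'\le\varepsilon N\ln2$. Whether or not $W$ was divided, we obtain

$$\frac1k\sum_{\sigma\in W}\ln\Omega(\sigma)\ge\Big(1-\frac1k\Big)S(E)-(\varepsilon\ln2+5\zeta)N-2. \tag{3.2}$$

Let $P$ be the average, over $\sigma\in W$, of the uniform state on the macrostate of $\sigma$. Its averages of $H$ and the $F_a$ are within one of those of $W$. By concavity, $S[P]$ is at least the left side of (3.2). Equation (2.1) gives $D(P\|P_{\beta(E)})\le S(E)-S[P]+\beta_0$, which completes the proof. ∎

## 3.2 Which states appear in the spectrum?

Theorem 3.1 allows $k$ neighbouring levels to share a total entropy deficit $S(E)$. Almost all of this allowance is used somewhere in the spectrum.

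> **Theorem 3.2.** Fix $k\ge2$, $\theta<\theta_k$ and $\varepsilon>0$. With high probability, the following holds for every state $P$ with $E=\langle H\rangle_P\in I$ and
> $$D(P\|P_{\beta(E)})\le\theta S(E).$$
> There is a block of size $k$ in which every microstate $\omega$ satisfies $|H(\omega)-E|\le\varepsilon N$ and $|F_a(\omega)-\langle F_a\rangle_P|\le\varepsilon N$ for all $a$.

*Proof.* Use Section 2.3 with free sites in groups $T_1,\dots,T_k$, where $|T_1|=1$ and $|T_j|=m$ for $j\ge2$. Classify the configurations $\sigma$ on $\Lambda_0$ by the values of $\lfloor\bar X(\sigma)\rfloor$ and $\lfloor F_a(\sigma,+)\rfloor$. Here $(\sigma,+)$ is the extension of $\sigma$ by $+1$.

There are polynomially many classes, and the rounded non-free fields determine them. The first three steps hold with high probability for each nonempty class $B$, hence for all classes together. Let $n$ be the value of $\lfloor\bar X\rfloor$ on $B$, and set

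$$\delta=|B|^{-\alpha_k},\qquad\mu=|B|^k(2\delta)^{k-1}.$$

*First, many patterns of energy differences occur.* For $z=(z_2,\dots,z_k)$, let $Y(z)$ count the tuples $(\sigma_1,\dots,\sigma_k)\in B^k$ with

$$|X(\sigma_j)-X(\sigma_1)-z_j|\le\delta\qquad(2\le j\le k).$$

The function $Y$ is supported in $[-3,3]^{k-1}$, and $\int Y=\mu$.

A pair of tuples $(\sigma_j),(\sigma'_j)$ contributes at most $(2\delta)^{k-1}$ to $\int Y^2$. It contributes only if their respective differences agree within $2\delta$ for every $j$. With $d_j=\sigma_j-\sigma_j'$, this confines each form $(d_j-d_1)\cdot h$ to a fixed interval of length $4\delta$.

These forms have rank $k-1-q$, where $q=\dim\mathcal R$. Condition on the rounded non-free fields. By (1.1) and Theorem 1.3,

$$\mathbb E\int Y^2\le C(2\delta)^{k-1}|B|^{2k}\sum_{q=0}^{k-1}\delta^q(4\rho\delta)^{k-1-q}\le C\rho^{k-1}\mu^2 .$$

Let $G=\{z:Y(z)\ge\mu/(2\cdot6^{k-1})\}$, so that $\int_GY\ge\mu/2$. The Markov and Cauchy–Schwarz inequalities give $|G|\ge e^{-(k+1)\zeta N}$ with high probability.

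*Second, the free spins cancel one of these patterns.* Given signs $\tau$ on the free sites, put $s_j=\sum_{T_j}a_i\tau_i$. Extend $\sigma_j$ to a microstate $\omega_j$ by using $\tau$ on $T_j$, $-\tau$ on the other groups, and $+1$ on the frozen sites. The $\omega_j$ are distinct, and (2.4) gives

$$H(\omega_j)-H(\omega_1)=X(\sigma_j)-X(\sigma_1)-(2s_1-2s_j).$$

Condition on the non-free fields and on the field in $T_1$, and take $\tau=+1$ on $T_1$. The vectors $(s_2,\dots,s_k)$ with $(2s_1-2s_j)_{j\ge2}\in G$ form a set of measure $2^{1-k}|G|$ in a cube of bounded side.

For a set of measure $v$ in such a cube, Fubini's theorem provides a set of first coordinates, of measure at least $cv$, whose sections have measure at least $cv$. By (2.5) and Theorem 1.2, with high probability the signs on $T_2$ can place $s_2$ among these coordinates. Fix those signs and repeat the argument with $T_3,\dots,T_k$.

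Call $(\tau,\sigma_1,\dots,\sigma_k)$ a **cluster** if $|H(\omega_j)-H(\omega_1)|\le\delta$ for all $j$. We have shown that, with high probability, there are at least $c\mu$ clusters.

*Third, we count clusters that contain an intruder.* Call a cluster **spoiled** if some $\omega_0\notin\{\omega_1,\dots,\omega_k\}$ also has $|H(\omega_0)-H(\omega_1)|\le\delta$. Such a microstate belongs to

$$A=\{\omega:|\bar H(\omega)-n|\le C\eta N\}.$$

The $k$ vectors $\omega_j-\omega_1$, for $j=0,2,\dots,k$, are linearly independent. For $j\ge2$, this is clear from their values on the groups $T_j$. Suppose that $\omega_0-\omega_1=\sum_{j\ge2}c_j(\omega_j-\omega_1)$. A site of $T_j$ forces $c_j\in\{0,1\}$, and the site of $T_1$ forces $\sum c_j\in\{0,1\}$. Then $\omega_0$ is one of the $\omega_j$, a contradiction.

Condition on all the rounded fields, which determine $A$ and $B$. By (1.1), the expected number of spoiled clusters is at most

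$$2^{km}|B|^k|A|\,(2\rho\delta)^k=2^{km+1}\rho^k\,\delta|A|\,\mu .$$

With high probability, their number is therefore at most $e^{C\eta N}\delta|A|\mu$.

*Fourth, we choose the class.* Let $P$ be as in the statement, so that $S[P]\ge(1-\theta)S(E)$. Apply Theorem 2.2 with $\xi=\eta$, and restrict the resulting microstates to $\Lambda_0$. By the pigeonhole principle, some class $B$ satisfies

$$\ln|B|\ge(1-\theta)S(E)-C\eta N,$$

and its values of $X$ and $F_a$ lie within $C\eta N$ of $E$ and $\langle F_a\rangle_P$. By (2.2), $\ln|A|\le S(E)+C\eta N$. Hence

$$e^{C\eta N}\delta|A|\le\exp\big\{-[\alpha_k(1-\theta)-1]\,S(E)+C'\eta N\big\}.$$

The bracket is positive because $\theta<\theta_k$, and $S(E)\ge s_0N$. For small $\eta$, the right side tends to zero, so some cluster is not spoiled.

The microstates of that cluster are exactly those with energy in $[H(\omega_1)-\delta,\,H(\omega_1)+\delta]$. They therefore form a block of size $k$. Their values of $H$ and $F_a$ are within $C\eta N\le\varepsilon N$ of the required ones. ∎

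## 3.3 Equivalence of ensembles

Let $F$ be one of the $F_a$, and define

$$\psi_{N,\beta}(t)=\frac1N\ln\big\langle e^{t(F-\langle F\rangle_\beta)}\big\rangle_\beta .$$

The variational inequality for relative entropy reads

$$t\big(\langle F\rangle_P-\langle F\rangle_\beta\big)\le N\psi_{N,\beta}(t)+D(P\|P_\beta).$$

Together with Theorem 3.1, it shows that with high probability every block in $I$ satisfies

$$t\,\frac{\langle F\rangle_W-\langle F\rangle_\beta}{N}\le\psi_{N,\beta}(t)+\frac{S(E)}{kN}+\varepsilon+\frac{|t|}N,\qquad\beta=\beta(E), \tag{3.3}$$

for all real $t$. If $\psi_{N,\beta}(t)\le vt^2/2$, optimizing over $t$ bounds the error per spin by $\sqrt{2vS(E)/(kN)}+o(1)$. Convergence needs less than this Gaussian bound.

> **Definition 3.1.** The observable $F$ has **no phase transition** on $\mathcal B\subset[-\beta_0,\beta_0]$ if, almost surely,
> $$\lim_{t\to0}\ \limsup_{N\to\infty}\ \sup_{\beta\in\mathcal B}\ \frac{\psi_{N,\beta}(t)}{|t|}=0 .$$

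In this case, (3.3) gives equivalence as soon as $k\to\infty$: let $N\to\infty$, then $\varepsilon\to0$, and then $t\to0$ from either side.

Can a bounded $k$ ever suffice? Consider the magnetization $M=\sum\sigma_i$, and arrange the sites of $\Gamma$ in pairs. Call a pair $(i,j)$ *good* if the coefficients in (2.3) satisfy $|a_i-a_j|\ge c_1$ for every outside configuration. For small $c_1$, the argument of Section 2.2 gives $cN$ good pairs with high probability.

Modify $P_{\beta(E)}$ by keeping its law outside $\Gamma$ and the conditional independence on $\Gamma$. In each good pair, shift the conditional means of $\sigma_i$ and $\sigma_j$ by

$$\frac{t\,a_j}{a_j-a_i}\qquad\text{and}\qquad-\frac{t\,a_i}{a_j-a_i},$$

respectively. The mean energy is unchanged, and the magnetization changes by $t$ for each good pair. The original conditional means are bounded away from $\pm1$. So for small $|t|$ this defines a state, with relative entropy at most $Ct^2N$.

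Take $t=\pm c/\sqrt k$, with $c$ independent of $k$ and small enough that $Ct^2\le s_0/(5k)$. Since $1/(5k)<\theta_k$, Theorem 3.2 applies to both states.

> **Theorem 3.3.**
>
> (a) Suppose that $F$ has no phase transition on $\mathcal B$, and let $k_N\to\infty$. Almost surely,
> $$\max_W\frac{|\langle F\rangle_W-\langle F\rangle_{\beta(E)}|}N\longrightarrow0,$$
> where $W$ ranges over all blocks in $I$ of size at least $k_N$ whose mean energy $E$ has $\beta(E)\in\mathcal B$.
>
> (b) There is $c>0$, independent of $k$, such that the following holds with high probability for each fixed $k\ge2$ and $\varepsilon>0$. Within $\varepsilon N$ of every $E\in I$ there are two blocks of size $k$ whose magnetizations per spin differ by at least $c/\sqrt k$.

This settles how small $dE$ may be. By Theorem 2.3, every window in $I$ of width at least $e^{-S(E)+\varepsilon N}$ holds exponentially many levels, so part (a) applies to it. By (2.2), windows of width $e^{-S(E)-\varepsilon N}$ are empty at all but an exponentially small fraction of the positions near $E$.

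### Illustrative example: magnetization of a paramagnet

Consider the paramagnet of [1], now with independent and identically distributed fields, so that $H_0=0$. Fix $\beta$ with $|\beta|<\beta_0$. What is the largest error in the magnetization per spin made by a block of size $k$?

Put $w(h)=\cosh^{-2}(\beta h)$ and

$$s=\mathbb E[\ln(2\cosh\beta h)-\beta h\tanh\beta h],\qquad\gamma=\frac{\mathbb E[hw]}{\mathbb E[h^2w]},\qquad\chi=\mathbb E[w(1-\gamma h)^2]>0 .$$

Here $s$ is the limiting entropy per spin, and $\chi$ measures the fluctuations of the magnetization at fixed energy. Let $\mathcal E_k$ be the maximum of $|\langle M\rangle_W-\langle M\rangle_\beta|/N$ over blocks of size $k$ with mean energy within $\eta N$ of $U(\beta)$. We let $N\to\infty$ and then $\eta\to0$.

For an upper bound, use $M+\gamma H=\sum(1-\gamma h_i)\sigma_i$. Under $P_\beta$, its centered cumulant generating function per spin tends to $\chi t^2/2+O(|t|^3)$. By (2.1), the state supplied by Theorem 3.1 has $D(P\|P_\beta)/N\le s/k+O(\eta)+o(1)$. In the limit, the variational inequality gives

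$$t\,\mathcal E_k\le\frac{\chi t^2}2+O(t^3)+\frac sk\qquad(t>0).$$

Choose $t=\sqrt{2s/(\chi k)}$.

For a lower bound, take the product state with means

$$\tanh(\beta h_i)+t\,w(h_i)(1-\gamma_Nh_i),$$

where $\gamma_N$ is defined like $\gamma$ with sample averages. Its mean energy is exactly $U(\beta)$. Its magnetization per spin is shifted by $t\chi+o(1)$, and its relative entropy per spin is $\chi t^2/2+O(t^3)+o(1)$. For large $k$, Theorem 3.2 permits $t=\sqrt{2s/(\chi k)}-O(1/k)$.

The two bounds agree to leading order. Almost surely, both the upper and the lower limit satisfy

$$\boxed{\ \mathcal E_k=\sqrt{\frac{2\chi s}{k}}+O\!\left(\frac1k\right).\ }$$

## 3.4 Proposed problems

The following questions are not settled here.

**3.4.1.** For a fixed $k$, determine which states with relative entropy between $\theta_kS(E)$ and $S(E)/k$ are imitated by a block.

**3.4.2.** Find the true order of the error $\varepsilon N$ in Theorem 3.1.

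**3.4.3.** Decide whether Theorem 3.1 holds for non-commuting Hamiltonians in a random field. The argument of Section 1.1 requires that changing one field translate two parts of the spectrum rigidly.
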